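# Exact Coulomb Potential in Podolsky-Carroll-Field-Jackiw Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonrelativistic Møller potential of Podolsky electrodynamics with a Carroll-Field-Jackiw (CFJ) term is obtained to all orders in an arbitrary background four-vector. It is finite at the origin and bounded at large distances, so neither the $1/r$ pole nor the unbounded growth reported at second order is present. For spacelike backgrounds, the leading correction is a constant of first order in the background. The far field is determined for every background. Its slowest decay is $r^{-3/2}$ for a purely spatial vector, $r^{-2/3}$ for any other spacelike vector, and $r^{-5/6}$, $r^{-3/4}$ or $r^{-1}$ for a timelike vector, according to an explicit criterion. For a lightlike vector, the potential tends to direction-dependent constants. For a spacelike vector with a time component, the long-range Coulomb term is attractive for like charges and is confined to a cone.

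## I. Introduction

Bopp and Podolsky added a higher-derivative term to Maxwell's theory in order to remove the infinite self-energy of a point charge [1, 2]. The term preserves gauge invariance and introduces a length $\lambda$. The Coulomb law is replaced by $(1-e^{-r/\lambda})/4\pi r$, which is finite at the origin and has the usual form for $r\gg\lambda$.

A modification at the opposite end of the distance scale is provided by the Carroll-Field-Jackiw (CFJ) term [3], the CPT-odd photon operator of the minimal Standard Model Extension [4]. It contains a constant four-vector $v^\mu=(v_0,\mathbf v)$ with the dimension of mass, whose causal character controls the consistency of the theory [5]. The same term describes the electromagnetic response of chiral matter [6].

The interaction of static charges in the CFJ model has mostly been treated by expanding in $v^\mu$ [7, 8]. At second order, a correction linear in $r$ appears, which is independent of $v_0$ [8] and has recently been applied to the hydrogen atom [9]. Beyond this order, Qiu, Cao and Huang considered $\mathbf v=0$, where the Coulomb law is unchanged, and $v_0=0$, for which they gave an integral representation and plots of the fields [6]. Lehnert and Potting showed that a charge at rest radiates when both components are present [10]. They displayed the wave pattern numerically and noted the difficulty of finding the asymptotic fields analytically.

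The Podolsky and CFJ terms were combined in Ref. [11]. Cabral, Evangelista and Santos then derived the propagator of the combined theory and expanded the Møller potential to second order [12]. They concluded that $v_0\neq0$ restores a $1/r$ singularity at the origin and that the potential diverges linearly at infinity.

The aim of the present work is to determine this potential without expanding in the background. Both divergences turn out to be absent. The range of validity of the expansion is established, and the large-distance behavior is derived for all $v^\mu$ and $\lambda$, with sharp exponents. The large-distance results include pure CFJ electrodynamics, where, as far as we are aware, they are also new. They are obtained with the geometric method of Lighthill [13], supplemented by an analysis of the singular point at zero momentum.

The text is arranged in the following way. The static propagator is derived in Section II. Section III gives the exact potential and its short-distance behavior. Large distances are treated in Section IV for $v_0=0$ and in Section V for $v_0\neq0$. Section VI contains the conclusions, and two appendices supply the integrals and estimates.

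## II. The static photon propagator to all orders in the CFJ term

In this section, the kernel that determines the potential is obtained. The photon sector is described by

$$
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac{\lambda^2}{2}\partial_\mu F^{\mu\nu}\partial^\alpha F_{\alpha\nu}+\frac14\varepsilon^{\mu\nu\alpha\rho}v_\mu A_\nu F_{\alpha\rho}-j^\mu A_\mu . \tag{1}
$$

The $z$ axis is chosen along $\mathbf v$. The momentum transfer is $\mathbf q=q\mathbf n$, with polar angle $\gamma$. The separation is $\mathbf r=r\boldsymbol\omega$, with polar angle $\alpha$ and cylindrical coordinates $(\rho,z)$. The following abbreviations are used:

$$
a=|v_0|,\qquad b=|\mathbf v|,\qquad P=1+\lambda^2q^2,\qquad H=q^2P^2,\qquad \mu=b^2\sin^2\gamma-a^2 . \tag{2}
$$

For a unit charge at rest, the equations for the scalar potential $G$ and the magnetic field are

$$
q^2P\,G=1-\mathbf v\cdot\mathbf B,\qquad iP\,\mathbf q\times\mathbf B+v_0\mathbf B=i\,\mathbf q\times\mathbf v\,G, \tag{3}
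$$

up to an overall sign of $v^\mu$ that drops out. On transverse vectors, the operator $\mathcal C=i\mathbf n\times$ satisfies $\mathcal C^2=1$. If $\mathbf v_T$ is the part of $\mathbf v$ orthogonal to $\mathbf n$, the second equation gives

$$
\mathbf B=\frac{qG\,(qP-v_0\mathcal C)\mathbf v_T}{H-a^2}.
$$

Since $\mathbf v_T\cdot\mathcal C\mathbf v_T=0$, the first equation yields

$$
G=\frac ND=\frac1{q^2P}-\frac{b^2\sin^2\gamma}{q^2P\,(H+\mu)},\qquad N=\frac{H-a^2}{P},\qquad D=q^2(H-a^2)+b^2q_\perp^2 . \tag{4}
$$

This is the $00$ component of the propagator of Ref. [12] at zero frequency. The spin-independent $t$-channel potential is $V=e^2U$, where $U$ is the Fourier transform of $G$.

When $a,b>0$, the kernel has poles on the real surface

$$
\Sigma:\qquad H=a^2-b^2\sin^2\gamma,\qquad q>0, \tag{5}
$$

which consists of the Cherenkov modes of Ref. [10]. Replacing $D$ by $D\pm i0$, with any choice of sign along $\Sigma$, changes only the imaginary part of the kernel. The Hermitian part of the interaction is therefore given by the principal value. Performing the radial integral first, one has

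$$
U(\mathbf r)=U_P(r)-\frac{b^2}{(2\pi)^3}\int d\Omega\,\sin^2\gamma\;J(\mu,\mathbf n\cdot\mathbf r),\qquad U_P=\frac{1-e^{-r/\lambda}}{4\pi r}, \tag{6}
$$

with

$$
J(\mu,x)=\mathrm{PV}\!\int_0^\infty\frac{\cos(qx)\,dq}{P\,(H+\mu)} . \tag{7}
$$

For $a=b$, this order of integration is part of the definition of $U$ and fixes its additive constant. For $b=0$, Eq. (6) gives $U=U_P$, so $b>0$ is assumed from now on.

## III. The exact Coulomb potential and its short-distance behavior

This section deals with the evaluation of Eq. (6) for $\lambda>0$. Let $\kappa_1^2,\kappa_2^2,\kappa_3^2$ be the three roots of $\kappa^2(1-\lambda^2\kappa^2)^2=\mu$, with $\operatorname{Re}\kappa_j\ge0$. Partial fractions in $q^2$ give

$$
J(\mu,x)=\frac{\pi}{2\mu}\operatorname{Re}\left[\frac{e^{-|x|/\lambda}}{\lambda}+\sum_{j=1}^3\frac{\kappa_j\,e^{-\kappa_j|x|}}{1-3\lambda^2\kappa_j^2}\right], \tag{8}
$$

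where the double root at $\mu=4/(27\lambda^2)$ is included by continuity. Equations (6) and (8) give the potential to all orders.

Bounds on $J$ follow from its definition. For $\mu>0$, the inequalities $P\ge1$ and $H\ge q^2$ imply

$$
|J(\mu,x)|\le J(\mu,0)\le\frac{\pi}{2\sqrt\mu}. \tag{9}
$$

For $\mu<0$, let $k>0$ solve $kP(k)=\sqrt{|\mu|}$, and set $y=\lambda^2k^2$. It is shown in Appendix A that

$$
J(\mu,x)=-\frac{\pi\sin(k|x|)}{2k(1+y)^2(1+3y)}+J_1(\mu,x),\qquad |J_1(\mu,x)|\le-J(\mu,0)\le\frac{15\pi\lambda}{16}, \tag{10}
$$

and that $J_1\to0$ as $|x|\to\infty$.

For $a\ne b$, the function $|\mu|^{-1/2}$ is integrable over the sphere. Hence $U$ is continuous, and at every point

$$
|U-U_P|\le\frac{b^2}{16\pi^2}\int d\Omega\,\frac{\sin^2\gamma}{\sqrt{|\mu|}}+\frac{5\lambda b^2}{16\pi}. \tag{11}
$$

For $v_0=0$, only Eq. (9) is needed, and $|U-U_P|\le b/16$. For $a=b$, continuity follows from $|J|\le\pi|x|/2+15\pi\lambda/16$, and boundedness is proved in Section V.

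At the origin, the sign of $J$ is the sign of $\mu$. The region $\mu>0$ exists only for spacelike backgrounds, and there

$$
\frac{b^2}{16\pi^2}\int_{\mu>0}d\Omega\,\frac{\sin^2\gamma}{\sqrt\mu}
=\frac{b^2}{8\pi}\int_{b^2u^2<b^2-a^2}\frac{(1-u^2)\,du}{\sqrt{b^2-a^2-b^2u^2}}=\frac{a^2+b^2}{16b}. \tag{12}
$$

Let $\Theta=1$ for $b>a$ and $\Theta=0$ otherwise. For every background, it follows that

$$
-\,\Theta\,\frac{a^2+b^2}{16b}\;\le\;U(0)-\frac1{4\pi\lambda}\;\le\;\frac{5\lambda b^2}{16\pi}. \tag{13}
$$

The CFJ term therefore never spoils the Podolsky regularization.

The relation with perturbation theory follows by inserting the expansion (A3) into Eq. (6). With $t=|\mathbf n\cdot\mathbf r|/\lambda$,

$$
U=U_P-\Theta\,\frac{a^2+b^2}{16b}+\frac{\lambda b^2}{128\pi^2}\int d\Omega\,\sin^2\gamma\left[8t+(15+7t+t^2)e^{-t}\right]+\mathcal R . \tag{14}
$$

If $\lambda(a+b)$ is below a fixed numerical constant, the remainder obeys

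$$
|\mathcal R|\le C\,b^2(a+b)(\lambda+r)^2 \tag{15}
$$

for all $\mathbf r$, with a numerical constant $C$.

The second term of Eq. (14) is of first order and is not analytic in $v^\mu$. It exerts no force, but it shifts the energy of the pair relative to infinite separation.

The third term is independent of $v_0$, as in the pure CFJ model [8]. It equals $5\lambda b^2/16\pi$ at the origin and tends to $b^2r(5-\cos2\alpha)/64\pi$ for $r\gg\lambda$. Both values agree with the $v_0$-independent terms of Ref. [12]. The linear law, however, is controlled only for $r\ll1/(a+b)$.

The pole reported in Ref. [12] can also be traced. At order $v_0^2$, the two parts of the numerator of $G$ contribute $\pm v_0^2/(q^4P^3)$ and cancel. The transform of each contains a Yukawa term $\pm3v_0^2\lambda^2e^{-r/\lambda}/4\pi r$. This term is present in Eq. (20) of that work and missing from its Eq. (21), and it is exactly the singular term left in its Eq. (22).

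## IV. Large-distance potential for a purely spatial background

In this section and the next, $\lambda\ge0$ is arbitrary, and the constants in error terms may depend on $a$, $b$ and $\lambda$.

For $v_0=0$, the kernel is $G=q^2P/(q^4P^2+b^2q_\perp^2)$, which is singular only at $\mathbf q=0$. The soft photon branch found in Ref. [6] suggests the scaling $q_\perp\sim q_z^2/b$, under which

$$
G\simeq G_0=\frac{q_z^2}{q_z^4+b^2q_\perp^2}. \tag{16}
$$

Let $U_0$ be the transform of $G_0$, and let $L=|z|+\sqrt{\rho/b}$. Appendix B shows that, uniformly in direction,

$$
U=U_0+O(L^{-5}),\qquad U_0=O(L^{-3}). \tag{17}
$$

The transverse integration gives

$$
U_0=\frac1{4\pi^2b^2}\int_{-\infty}^\infty dq_z\,e^{iq_zz}\,q_z^2\,K_0\!\left(\frac{q_z^2\rho}{b}\right).
$$

With $K_0(w)=\int_0^1e^{-w/x}\,dx/(x\sqrt{1-x^2})$, the $q_z$ integral becomes Gaussian, and

$$
U_0=\frac{F(\eta)}{8\pi^{3/2}b^{1/2}\rho^{3/2}},\qquad
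F(\eta)=\int_0^1\sqrt{\frac{x}{1-x^2}}\,(1-2\eta x)\,e^{-\eta x}\,dx,\qquad \eta=\frac{bz^2}{4\rho}. \tag{18}
$$

A beta integral gives $F(0)=2\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$. Watson's lemma gives $F=-\sqrt\pi\,\eta^{-3/2}[1+O(\eta^{-2})]$ for large $\eta$. Therefore

$$
U(\rho,0)=\frac{\Gamma(3/4)}{4\pi\,\Gamma(1/4)\,b^{1/2}\rho^{3/2}}+O(\rho^{-5/2}), \tag{19}
$$

whereas in every fixed direction with $\alpha\neq\pi/2$,

$$
U=-\frac1{\pi b^2|z|^3}+O(r^{-5}). \tag{20}
$$

The function $F$ has exactly one zero $\eta_0$, with $1/2<\eta_0<3/2$ (Appendix A). The leading potential is thus positive only in the layer $z^2<4\eta_0\rho/b$. Outside this layer, the charge is overscreened and the interaction energy of like charges is negative.

As an illustration, take $|\mathbf v|=10^{-41}$ GeV. The linear regime then ends near $1/|\mathbf v|\approx2\times10^{25}$ m. The CFJ correction to $V$ never exceeds $e^2|\mathbf v|/16\approx6\times10^{-35}$ eV.

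## V. Large-distance potential in the presence of a time component

Suppose first that $a>0$ and $a\neq b$. The far field has two sources, the point $\mathbf q=0$ and the surface $\Sigma$.

Near the origin, $G\simeq a^2/[q^2(a^2-b^2\sin^2\gamma)]$. The transform of $g(\mathbf n)/q^2$, for even $g$, is $(8\pi^2r)^{-1}$ times the integral of $g$ over the great circle orthogonal to $\mathbf r$. On that circle $\cos\gamma=\sin\alpha\cos\phi$, so the origin contributes

$$
U_C=\frac{a^2}{8\pi^2r}\,\mathrm{PV}\!\int_0^{2\pi}\frac{d\phi}{a^2-b^2+b^2\sin^2\alpha\cos^2\phi}
=\begin{cases}\dfrac{a^2\operatorname{sgn}(a-b)}{4\pi r\sqrt\Delta},&\Delta>0,\\[2mm]0,&\Delta<0,\end{cases} \tag{21}
$$

where $\Delta=(a^2-b^2)(a^2-b^2\cos^2\alpha)$.

For a timelike background, this is an anisotropic repulsive Coulomb law. For a spacelike one, it is attractive inside the double cone $|\cos\alpha|>a/b$ and vanishes outside. The same mathematical structure produces the resonance cones of magnetized plasmas [14].

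The contribution of $\Sigma$ depends on its curvatures. Set $s=q^2$ and $y=\lambda^2s$, and define on $\Sigma$

$$
X=b^2\cos^2\gamma=H+b^2-a^2,\qquad Y=b^2\sin^2\gamma=a^2-H,\qquad \sigma=s\frac{dH}{ds}=H\,\frac{1+3y}{1+y}. \tag{22}
$$

Then $D=f(s)-b^2q_z^2$, with $f=s(H+b^2-a^2)$, and

$$
\nabla D=2\big((\sigma+X)\,\mathbf q_\perp,\ (\sigma-Y)\,q_z\big),\qquad \mathbf q\cdot\nabla D=2s\sigma>0 . \tag{23}
$$

Thus $\Sigma$ is smooth, with outward normal $\boldsymbol\nu=\nabla D/|\nabla D|$. It is a closed surface for $a>b$. For $a<b$, it consists of two lobes that meet at the origin.

The meridian tangent is $\mathbf t=((Y-\sigma)q_z,\,(\sigma+X)q_\perp)$, and

$$
t_it_j\,\partial_i\partial_jD=2s\sigma(\sigma+X)(\sigma-Y)+4f''s^2XY .
$$

Direct differentiation gives

$$
2sf''=\sigma\left(1+\frac{\sigma E}{H}\right),\qquad E=\frac{3+20y+21y^2}{(1+3y)^2}>\frac73 .
$$

The azimuthal and meridian curvatures are therefore

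$$
C_\phi=\frac{2(\sigma+X)}{|\nabla D|}>0,\qquad C_m=\frac{8s\sigma^2\,W}{|\nabla D|^3},\qquad W=\sigma+X-Y+\frac{EXY}{H}. \tag{24}
$$

For $a<b$, one has $X>H$, so $W>0$ everywhere.

For $a>b$, one has $W>0$ at the poles, where $Y=0$. Elsewhere,

$$
\frac WY=\frac{\sigma+X}{Y}-1+\frac{EX}{H}. \tag{25}
$$

The first term has a positive $s$-derivative. At a zero of $W$, one must have $EX/H<1$, and hence $X/H<3/7$. If $X>0$ at that zero,

$$
s\frac{d}{ds}\ln\frac{EX}{H}=\frac\sigma H\left(\frac HX-1\right)+\frac{y(2-18y)}{(1+3y)(3+20y+21y^2)}>\frac43-\frac29>0 . \tag{26}
$$

If $X=0$, the derivative of $EX/H$ is evidently positive. Every zero of $W$ is therefore simple in $s$ and is crossed upward, so there is at most one.

The smallest value of $s$ occurs on the equator. There $W=\sigma_0-b^2$, where

$$
\sigma_0=(a^2-b^2)\,\frac{1+3y_0}{1+y_0},\qquad y_0(1+y_0)^2=\lambda^2(a^2-b^2). \tag{27}
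$$

Three possibilities result:

- For $\sigma_0>b^2$, both curvatures are positive everywhere.
- For $\sigma_0=b^2$, the curvature $C_m$ vanishes only on the equator, where it behaves as $q_z^2$.
- For $\sigma_0<b^2$, the curvature $C_m$ has a simple zero on one circle in each hemisphere.

Now let $\boldsymbol\omega$ be neither on the cone $\Delta=0$ nor normal to $\Sigma$ at a zero of $W$. Appendix B reduces $U-U_C$ to a surface integral over $\Sigma$, up to $O(r^{-3})$. On $\Sigma$, $N=-Y/P$, and the method of stationary phase gives

$$
U=U_C-\frac1{2\pi r}\sum_{\mathbf q\in\Sigma,\ \boldsymbol\nu=\boldsymbol\omega}\frac{Y\,\cos(\mathbf q\cdot\mathbf r+n\pi/2)}{P\,|\nabla D|\sqrt{C_\phi|C_m|}}+O(r^{-2}). \tag{28}
$$

Here $n=0$ for $W>0$ and $n=1$ for $W<0$. The error is uniform on compact sets of such directions. The remaining directions are caustics, on which the decay is slower.

Consider the timelike case first. Near the poles, both curvatures are nonzero and the contribution is $O(r^{-1})$. On the rest of $\Sigma$, the normal is never parallel to the axis. The azimuthal integration therefore gives a factor $r^{-1/2}$ whenever a stationary point is present.

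In the remaining integral along the meridian, the second derivative of the phase at a stationary point is $\mp C_m$. By the classification above, some derivative of order at most $m$ is nonzero at each point, with $m=2,4,3$ in the three cases, respectively. The van der Corput estimate (B1) then gives

$$
U=O\big(r^{-1/2-1/m}\big) \tag{29}
$$

uniformly in direction.

These rates are attained. For $m=2$, the wave term vanishes on the axis and $U\sim U_C$ there. For $m=3$ or $4$, take $\boldsymbol\omega=\boldsymbol\nu(\mathbf q_*)$ at a zero $\mathbf q_*$ of $W$. The only degenerate stationary points are $\pm\mathbf q_*$; for $m=3$, this is because $W=0$ forces $\sigma<Y$, and hence $\nu_z\neq0$. Since $Y\neq0$ there, these points give a nonzero multiple of $r^{-1/2-1/m}\cos(\mathbf q_*\cdot\mathbf r+\mathrm{const})$. The cosine oscillates, because $\mathbf q_*\cdot\boldsymbol\omega>0$ by Eq. (23).

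In the spacelike case, the only caustic is the cone. Define

$$
c=\sqrt{b^2-a^2},\qquad \cos\alpha_0=a/b,\qquad \theta=\alpha-\alpha_0 .
$$

By symmetry, it is enough to take $z\geq0$. According to Appendix B, uniformly in direction,

$$
U=\frac{i}{8\pi^2}\int d^3q\;N\,S(\boldsymbol\omega\cdot\boldsymbol\nu)\,\delta(D)\,e^{i\mathbf q\cdot\mathbf r}+O(r^{-1}), \tag{30}
$$

where $S$ is a smooth odd function equal to $1$ near $1$. The part of $\Sigma$ away from the origin contributes $O(r^{-1})$, since its curvatures are positive. The part near the origin also contributes $O(r^{-1})$ unless $|\theta|$ is small.

For small $|\theta|$, it is sufficient to treat the lower lobe, because the upper one gives the complex conjugate. On the lower lobe, put $\beta=\pi-\gamma$. Equation (5) gives

$$
\beta=\frac\pi2-\alpha_0-\frac{q^2}{2ac}+O(q^4),\qquad \delta(D)\,d^3q=\frac{dq\,d\phi}{2b^2\cos\beta},
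$$

and the phase is $\mathbf q\cdot\mathbf r=qr(\sin\alpha\sin\beta\cos\phi-\cos\alpha\cos\beta)$.

Stationary phase in $\phi$ has an error $O(\min\{(qr)^{-1/2},(qr)^{-3/2}\})$, whose integral over $q$ is $O(r^{-1})$. The point $\phi=\pi$ leaves a phase that is not stationary in $q$, and it also contributes $O(r^{-1})$. The point $\phi=0$ yields

$$
U=\frac{a^2}{4\sqrt2\,\pi^{3/2}c\sqrt{acr}}\int_0^\infty\frac{dq}{\sqrt q}\,B(q,\theta)\sin\!\left(r\Phi-\frac\pi4\right)+O(r^{-1}), \tag{31}
$$

with

$$
\Phi=q\sin\!\left(\theta-\frac{q^2}{2ac}+O(q^4)\right).
$$

The amplitude $B$ is smooth, is supported at small $q$, and satisfies $B(0,0)=1$.

On this support, $|\partial_q^3\Phi|$ is bounded below. By Eq. (B1), the range $q>Tr^{-1/3}$ contributes $O(T^{-1/2}r^{-1/6})$ to the integral. The range $q<Tr^{-1/3}$ contributes $O(T^{1/2}r^{-1/6})$. Hence $U=O(r^{-2/3})$ uniformly in direction.

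The same tail estimate justifies taking the limit $r\to\infty$ after the substitution $q=\ell t/r$, where

$$
\ell=\left(\frac{acr^2}{6}\right)^{1/3},\qquad \zeta=(\alpha_0-\alpha)\,\ell .
$$

The limiting integral is the known representation [15]

$$
\int_0^\infty\frac{dt}{\sqrt t}\sin\left(\frac{t^3}{12}+\zeta t+\frac\pi4\right)=2\pi^{3/2}\operatorname{Ai}(\zeta)\operatorname{Bi}(\zeta).
$$

Therefore, for bounded $\zeta$,

$$
U=-\frac{a^2}{4\sqrt3\,c\,\ell}\left[\operatorname{Ai}(\zeta)\operatorname{Bi}(\zeta)+o(1)\right]. \tag{32}
$$

The singularity of $U_C$ on the cone is thus smoothed over an angle of order $r^{-2/3}$, with a profile independent of $\lambda$. On the cone itself, $U$ is negative and decays exactly as $r^{-2/3}$. As a check, $\operatorname{Ai}\operatorname{Bi}\sim1/(2\pi\sqrt\zeta)$ for $\zeta\to+\infty$, which reproduces Eq. (21) just inside the cone.

The scalar potential with the retarded prescription of Ref. [10], $D\to D+i0\operatorname{sgn}(v_0q_z)$, follows from the same calculation for $0<a<b$. The function $S$ is replaced by $S-\operatorname{sgn}(v_0q_z)$. Each wave in Eq. (28) is then multiplied by $1-\operatorname{sgn}(v_0q_z)$. The terms (21) and (32) are multiplied by $1+\operatorname{sgn}(v_0z)$ (see Appendix B), so the retarded Coulomb tail occupies only one half of the cone.

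The attraction also has a spectral consequence. For $0<a<b$ and $\lambda>0$, the operator $-\nabla^2/m_e+e^2U$ has essential spectrum $[0,\infty)$, since $U$ is bounded and tends to zero. Take trial functions $R^{-3/2}\varphi(\mathbf r/R)$, with $\varphi$ smooth and compactly supported inside the cone. The waves in Eq. (28) average out by the Riemann-Lebesgue lemma, and the energy is

$$
\frac1R\left[e^2\int U_C\,|\varphi|^2\,d^3r+o(1)\right]<0 .
$$

Widely separated values of $R$ give disjoint supports, so there are infinitely many bound states of each parity. This statement concerns the static potential alone, without magnetic or radiative effects.

It remains to treat the lightlike case $a=b$, where $\mu=-b^2u^2$ with $u=\cos\gamma$. The contribution of $J_1$ to Eq. (6) is bounded and tends to zero. The rest of $U-U_P$ is

$$
\frac{b}{8\pi^2}\int_0^{2\pi}d\phi\int_0^1\frac{du}{u}\,\frac{1-u^2}{(1+y)(1+3y)}\,\sin\big(k\,|\mathbf n\cdot\mathbf r|\big), \tag{33}
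$$

where $kP(k)=bu$ and $y=\lambda^2k^2$. The inner integral is bounded uniformly in $\mathbf r$ and $\phi$ (Appendix B), so $U$ is bounded at large distances.

If $\sin\alpha\cos\phi\neq0$, the phase vanishes linearly at $u=0$. Taking the phase as the variable near $u=0$ gives Dirichlet's integral, and the inner integral tends to $\pi/2$. On the axis, the phase vanishes quadratically and the limit is $\pi/4$. Dominated convergence gives

$$
\lim_{r\to\infty}U=\begin{cases}b/8,&0<\alpha<\pi,\\ b/16,&\alpha=0,\pi .\end{cases} \tag{34}
$$

No choice of the additive constant makes this potential vanish in all directions.

The results of Sections IV and V can now be combined. For every $\lambda\ge0$ and every $v^\mu$ with $\mathbf v\neq0$,

$$
0<\limsup_{R\to\infty}\;R^{\,p}\max_{|\mathbf r|=R}|V(\mathbf r)|<\infty, \tag{35}
$$

with the following exponents.

| Background | $p$ | Where the rate is attained |
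|---|---|---|
| $a=0$ | $3/2$ | plane orthogonal to $\mathbf v$ |
| $0<a<b$ | $2/3$ | cone $\cos^2\alpha=a^2/b^2$ |
| $a=b$ | $0$ | all directions |
| $a>b$, $\sigma_0<b^2$ | $5/6$ | normals to the inflection circles of $\Sigma$ |
| $a>b$, $\sigma_0=b^2$ | $3/4$ | plane orthogonal to $\mathbf v$ |
| $a>b$, $\sigma_0>b^2$ | $1$ | axis of $\mathbf v$, among others |

For $\lambda=0$, the threshold $\sigma_0=b^2$ becomes $v_0^2=2|\mathbf v|^2$.

## VI. Conclusion

The static Møller potential of Podolsky-CFJ electrodynamics has been determined for an arbitrary background, without a perturbative expansion. It is continuous and bounded for every $\lambda>0$, and its value at the origin satisfies Eq. (13). The $1/r$ pole of the second-order calculation results from an omitted term. The linear correction is genuine, but only at distances small compared with the inverse of the background components.

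At larger distances, the behavior depends on the background as summarized in Eq. (35). A purely spatial vector overscreens the charge. A spacelike vector with a time component produces an attractive cone bounded by an Airy layer. A lightlike vector gives a potential that does not decay, and a timelike vector gives an anisotropic Coulomb law with standing waves and possible caustics. The Podolsky parameter affects the exponents only through the threshold (27).

These results refer to the tree-level, spin-independent potential. Timelike backgrounds have unstable modes [3, 5], so in that case they describe a stationary solution whose stability is not implied. In vacuum, the far zone lies at cosmological distances. The formulas with $\lambda=0$ also apply to the idealized electrodynamics of chiral matter [6], where the background is a material parameter.

## Appendix A: Radial and scaling integrals

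For $\mu<0$, write

$$
\frac1{P(H+\mu)}=\frac{w(q^2)}{q^2-k^2}.
$$

The function $1/w=P\,[H(q)-H(k)]/(q^2-k^2)$ is a polynomial in $q^2$ with positive coefficients. Hence $w$ is decreasing, and $w(k^2)=(1+y)^{-2}(1+3y)^{-1}$. Since

$$
\mathrm{PV}\!\int_0^\infty\frac{\cos(qx)\,dq}{q^2-k^2}=-\frac{\pi\sin(k|x|)}{2k},
$$

the decomposition (10) holds with

$$
J_1(\mu,x)=\int_0^\infty\cos(qx)\,\frac{w(q^2)-w(k^2)}{q^2-k^2}\,dq . \tag{A1}
$$

The weight is negative and integrable. Therefore $|J_1|\le-J_1(\mu,0)=-J(\mu,0)$, and $J_1\to0$ as $|x|\to\infty$.

The complex solutions of $qP(q)=\sqrt{|\mu|}$ are $-k/2\pm i\lambda^{-1}\sqrt{1+3y/4}$. Inserting them into Eq. (8) gives

$$
J(\mu,0)=-\frac{\pi\lambda}{2y(1+y)^2}\left[1-\frac{1+3y/2}{(1+3y)\sqrt{1+3y/4}}\right]. \tag{A2}
$$

The factors $(1+3y/2)/(1+3y)$ and $(1+3y/4)^{-1/2}$ lie in $[0,1]$. They differ from $1$ by at most $3y/2$ and $3y/8$, respectively. The bracket is therefore at most $15y/8$, which completes the proof of Eq. (10).

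For small $\lambda^2|\mu|$, one root in Eq. (8) is $\kappa=\sqrt\mu\,[1+O(\lambda^2\mu)]$. It contributes

$$
\frac\pi2\operatorname{Re}\frac{e^{-\kappa|x|}}{\kappa(1-\lambda^2\kappa^2)^2(1-3\lambda^2\kappa^2)} .
$$

This is expanded with the inequality $|e^{-\xi}-1+\xi|\le|\xi|^2/2$, valid for $\operatorname{Re}\xi\ge0$.

The other poles contribute half the integral of $e^{iq|x|}/[P(H+\mu)]$ around the circle $|\lambda q-i|=1/2$. This integral differs from its value at $\mu=0$ by $O(\lambda^3|\mu|)$, uniformly in $x$. The value at $\mu=0$ follows from

$$
\frac1{q^2P^3}=\frac1{q^2}-\lambda^2\left(\frac1P+\frac1{P^2}+\frac1{P^3}\right).
$$

With $t=|x|/\lambda$, the sum of the two contributions is

$$
J=\frac\pi2\operatorname{Re}\frac1{\sqrt\mu}-\frac{\pi\lambda}{16}\left[8t+(15+7t+t^2)e^{-t}\right]+O\!\left(\sqrt{|\mu|}\,(\lambda+|x|)^2\right). \tag{A3}
$$

Finally, consider the function $F$ of Eq. (18). It is positive for $\eta\le1/2$. It is strictly decreasing for $\eta\le3/2$, because the integrand of $F'$ has the sign of $2\eta x-3$.

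For $\eta\geq3/2$, substitute $t=\eta x$. The factor $(1-t^2/\eta^2)^{-1/2}$ is increasing in $t$, and $1-2t$ changes sign at $t=1/2$. Thus $F$ is at most a positive multiple of

$$
\int_0^\eta t^{1/2}(1-2t)e^{-t}dt=2\eta^{3/2}e^{-\eta}-2\int_0^\eta t^{1/2}e^{-t}dt<2\eta^{3/2}e^{-\eta}\left(\frac13-\frac{4\eta}{15}\right)<0 .
$$

The zero of $F$ is therefore unique.

## Appendix B: Oscillatory integrals

Besides the method of stationary phase, two results from Chapter VIII of Ref. [16] are used. The first is van der Corput's estimate: if $|\Phi^{(m)}|\ge1$ on an interval and $m\ge2$, then

$$
\left|\int Ae^{ir\Phi}dt\right|\le C_m\,r^{-1/m}\left(\sup|A|+\int|A'|\,dt\right). \tag{B1}
$$

For $m=1$, the same bound follows by integration by parts, with a constant depending on $\int|\Phi''|\,dt$. The second result concerns an isolated stationary point at which the first nonzero derivative of $\Phi$ has order $m$. If $A\ne0$ there, the point contributes a nonzero multiple of $r^{-1/m}e^{ir\Phi}$, with error $O(r^{-2/m})$.

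*Reduction to the surface.* Let $g$ be smooth and compactly supported, with $\nabla D\ne0$ wherever $D=0$ on its support. Then, for every $M$,

$$
\mathrm{PV}\!\int\frac{g\,e^{i\mathbf q\cdot\mathbf r}}{D}\,d^3q=i\pi\int g\,S(\boldsymbol\omega\cdot\boldsymbol\nu)\,\delta(D)\,e^{i\mathbf q\cdot\mathbf r}d^3q+O\big((1+r)^{-M}\big). \tag{B2}
$$

To prove this, use a partition of unity. Pieces that do not meet $\Sigma$ decay rapidly. Where $\boldsymbol\nu\neq\pm\boldsymbol\omega$, take $D$ and $\boldsymbol\omega\cdot\mathbf q$ as two of the coordinates. Integration by parts in the second shows that both integrals decay rapidly. Where $\boldsymbol\nu$ is close to $\pm\boldsymbol\omega$, integrate first along $\boldsymbol\omega$ and use

$$
\mathrm{PV}\!\int \frac{f(t)\,e^{irt}}{t}\,dt=i\pi f(0)+O(r^{-M}).
$$

The estimates are uniform in $\boldsymbol\omega$ and in compact smooth families of $g$ and $D$.

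At large $q$, the kernel is smooth and satisfies $|\partial^jG|\le C_jq^{-2-j}$. This region contributes $O(r^{-M})$, so only the origin needs further attention.

*The origin for $a>0$, $a\ne b$.* Let $\chi$ be a smooth radial cutoff equal to $1$ near zero, and put $\psi(\mathbf p)=\chi(\mathbf p)-\chi(2\mathbf p)$. Decompose $\chi(\mathbf q/h_0)G$ into the pieces $\psi(\mathbf q/h)G$, with $h=2^{-j}h_0$ and $h_0$ small.

No term is left at $\mathbf q=0$. Indeed, for fixed $\mathbf r$, the radial integral (7) with the factor $\chi(\mathbf q/h)$ inserted is $O(|\mu|^{-1/2})$ uniformly in $h$. For $\mu<0$, this follows by separating the interval $[k/2,3k/2]$, on which the numerator has derivative $O(1/k)$. The integral tends to zero with $h$ for each $\mu\ne0$, so dominated convergence applies.

The piece at scale $h$ contributes $hI_h(h\mathbf r)$, where $I_h$ is the transform of

$$
\frac{\psi(\mathbf p)\,N(h\mathbf p)}{D_h(\mathbf p)},\qquad D_h=(b^2-a^2)p_\perp^2-a^2p_z^2+h^2p^4P(hp)^2 . \tag{B3}
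$$

This family is smooth in $h^2$, including at $h=0$, and $\nabla D_0\neq0$ on the support of $\psi$. Apply Eq. (B2) to each piece and use

$$
\sum_hh^n(1+hr)^{-M}=O(r^{-n}),\qquad M>n>0. \tag{B4}
$$

The case $n=1$ gives Eq. (30).

For $a<b$, the normals to $D_0=0$ form the cone $\Delta=0$. For $a>b$, the set $D_0=0$ does not meet the support of $\psi$. If $\boldsymbol\omega$ is off the cone, it is therefore not normal to $D_h=0$ for small $h$.

In the coordinates $D_h$ and $\boldsymbol\omega\cdot\mathbf p$, only the amplitude depends on $h$. Both $I_h(\mathbf x)$ and $h^{-2}[I_h(\mathbf x)-I_0(\mathbf x)]$ are then $O((1+|\mathbf x|)^{-M})$ along such directions. By Eq. (B4), replacing $I_h$ by $I_0$ costs $O(r^{-3})$. Extending the sum to $h>h_0$ costs $O(r^{-M})$.

In the complete sum, the radial integration tends to $\pi\delta(\mathbf n\cdot\mathbf r)$. The great circle $\mathbf n\cdot\mathbf r=0$ is transverse to any poles of the angular factor, so the result is Eq. (21). Equation (B2), applied to the rest of $G$, gives the surface integral used in Eq. (28).

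The retarded prescription adds the odd kernel $i\pi a^2\operatorname{sgn}(v_0u)\,\delta(c^2-b^2u^2)/q^2$ at leading order. The same argument applies to it, with $i\,\mathrm{PV}(\mathbf n\cdot\mathbf r)^{-1}$ in place of $\pi\delta(\mathbf n\cdot\mathbf r)$. Its transform is

$$
-\frac{a^2\operatorname{sgn}v_0}{8\pi^2c}\,\mathrm{PV}\!\int_0^{2\pi}\frac{d\phi}{cz+a\rho\cos\phi}=\operatorname{sgn}(v_0z)\,U_C .
$$

*The origin for $a=0$.* Use the same decomposition with $\mathbf q=(h^2\mathbf p_\perp,hp_z)$. Then

$$
h^2G=\frac{sP}{s^2P^2+b^2p_\perp^2},\qquad s=p_z^2+h^2p_\perp^2,\qquad P=1+\lambda^2h^2s .
$$

On the support of $\psi$, this is smooth in $\mathbf p$ and $h^2$, and it equals $G_0(\mathbf p)$ at $h=0$. The Jacobian is $h^5$. Each piece of $U_0$ is thus $O(h^3(1+hL)^{-M})$, and each piece of $U-U_0$ is $O(h^5(1+hL)^{-M})$. Summing with Eq. (B4) proves Eq. (17).

*The lightlike integral.* In Eq. (33), the range of $u$ away from zero is trivially bounded. Divide the remaining range into dyadic intervals $u=hp$, with $1\le p\le2$, and set

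$$
\Lambda=b\left(|\rho\cos\phi|\,h+|z|\,h^2\right).
$$

Up to its sign, the phase is

$$
b\left(\rho\cos\phi\;hp+zh^2p^2\right)+O(h^2\Lambda),
$$

and the error estimate also holds for its first three $p$-derivatives. The sign changes at most once, because $\mathbf n\cdot\mathbf r/u$ is monotonic in $u$.

At each point, the first or the second derivative of the phase is at least a constant times $\Lambda$ in magnitude. By Eq. (B1), each interval contributes $O(\min\{\Lambda,\Lambda^{-1/2}\})$. Since $\Lambda$ at least doubles when $h$ doubles, the sum is bounded independently of $\mathbf r$ and $\phi$.
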